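\documentclass[11pt]{article}
\usepackage[a4paper,hmargin=3cm,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\lamP}{\lambda^{\mathrm P}}
\newcommand{\ir}{\mathrm i}
\newcommand{\dr}{\mathrm d}
\newcommand{\er}{\mathrm e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\begin{document}
\title{A sharp Li--Yau type inequality\\for arbitrary magnetic fields\\in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

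\begin{abstract}
For the Dirichlet magnetic Laplacian on an open set of finite volume in $\R^d$, $d\geq3$, we show that $\sum_{j\leq k}\lambda_j^{1-d/2}$ never exceeds its semiclassical value. The constant is sharp, and the magnetic field is arbitrary. The proof reduces the problem to finite matrices, for which we establish a version of Newton's theorem on the potential of a sphere. The Berezin--Li--Yau inequality for $\sum_{j\le k}\lambda_j$ is stronger, and we do not prove it for general fields. We reduce it to a matrix inequality, and we prove a strengthened form of it for self-dual fields in dimension four.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $\Om\subset\R^d$ be a nonempty open set of finite volume. Write $\omega_d$ for the volume of the unit ball, and put
\[
L_d=\frac{\omega_d}{(2\pi)^d},\qquad
\lamP_t=\left(\frac{t}{L_d|\Om|}\right)^{2/d},\qquad t>0.
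\]
P\'olya conjectured that the Dirichlet eigenvalues of $\Om$ satisfy $\lambda_k\geq\lamP_k$. Berezin \cite{Berezin} and Li and Yau \cite{LiYau} proved the averaged form
\begin{equation}\label{eq:BLY}
\frac1k\sum_{j=1}^k\lambda_j\geq\frac{d}{d+2}\,\lamP_k,\qquad k\geq1.
\end{equation}

We ask how much of this survives in a magnetic field. Given $\cA\in L^2_{\mathrm{loc}}(\Om;\R^d)$, set $P_r=-\ir\partial_r-\cA_r$. The \emph{magnetic Laplacian} $H_\cA$ is defined by closing the form
\begin{equation}\label{eq:form}
\mathfrak h[u]=\sum_{r=1}^d\|P_ru\|^2,\qquad u\in C_c^\infty(\Om).
\end{equation}
From now on $\lambda_1\leq\lambda_2\leq\cdots$ are its eigenvalues, that is, the min--max values of \eqref{eq:form}. For $p>-d/2$, $p\neq0$, we say that $H_\cA$ satisfies the \emph{Li--Yau inequality with exponent $p$} if
\begin{equation}\label{eq:power}
\left(\frac1k\sum_{j=1}^k\lambda_j^p\right)^{1/p}
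\geq\left(\frac{d}{d+2p}\right)^{1/p}\lamP_k
\qquad\text{for all }k\geq1.
\end{equation}
By Weyl's law, a larger constant is impossible already for $\cA=0$. The inequality becomes stronger as $p$ increases. It is \eqref{eq:BLY} for $p=1$, and it turns into P\'olya's inequality as $p\to\infty$.

Erd\H os, Loss and Vougalter \cite{ELV} proved \eqref{eq:BLY} for constant magnetic fields. For planar Aharonov--Bohm potentials it was conjectured by Frank and Hansson \cite{FH}, and was recently proved by Levitin, Polterovich and Speciel \cite{LPS}, building on \cite{Sp}. For an arbitrary field, Laptev and Weidl \cite{LW} obtained the sharp bound on the Riesz means $\sum_j(\Lambda-\lambda_j)_+^\gamma$ of orders $\gamma\geq3/2$. Sums over the first $k$ eigenvalues, however, are dual to test functions with a corner. The estimates for them that have been drawn from \cite{LW}, or from the diamagnetic inequality, carry an excess factor; see \cite{FLW,Frank}. To our knowledge, for $d\geq3$ there was no exponent for which \eqref{eq:power} was known to hold for all magnetic fields.

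Our main result provides such an exponent in every dimension $d\geq3$. Throughout the paper,
\[
d\geq3,\qquad\sigma=\frac d2-1 .
\]

\begin{theorem}\label{thm:main}
Let $\Om\subset\R^d$, $d\geq3$, be a nonempty open set of finite volume, and let $\cA\in L^2_{\mathrm{loc}}(\Om;\R^d)$. Then
\begin{equation}\label{eq:trace}
\sum_j\left(\lambda_j^{-\sigma}-\Lambda^{-\sigma}\right)_+\leq\sigma L_d|\Om|\Lambda,\qquad\Lambda>0,
\end{equation}
and
\begin{equation}\label{eq:main}
\sum_{j=1}^k\lambda_j^{-\sigma}\leq\frac d2\,k\left(\lamP_k\right)^{-\sigma},\qquad k\geq1.
\end{equation}
Both constants are the best possible.
\end{theorem}

Inequality \eqref{eq:main} is \eqref{eq:power} with $p=1-d/2$. In dimensions three and four it reads, respectively,
\[
\sum_{j=1}^k\frac1{\sqrt{\lambda_j}}\leq\frac32\left(\frac{|\Om|k^2}{6\pi^2}\right)^{1/3}
\qquad\text{and}\qquad
\sum_{j=1}^k\frac1{\lambda_j}\leq\left(\frac{|\Om|k}{8\pi^2}\right)^{1/2}.
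\]
All smaller exponents follow.

\begin{corollary}\label{cor:power}
In the setting of Theorem~\ref{thm:main}, inequality \eqref{eq:power} holds for $-d/2<p\leq1-d/2$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
We check that \eqref{eq:power} for any exponent $p$ implies \eqref{eq:power} for every admissible $p'<p$. Put
\[
x_j=\frac{\lambda_j^p}{p},\qquad y_j=\int_{j-1}^j\frac{(\lamP_t)^p}{p}\,\dr t .
\]
For either sign of $p$, \eqref{eq:power} says that $\sum_{j\leq k}(x_j-y_j)\geq0$ for all $k$. Define $\Phi$ by $\Phi(\lambda^p/p)=\lambda^{p'}/p'$. Then $\Phi'(\lambda^p/p)=\lambda^{p'-p}$, so $\Phi$ is concave and the numbers $\Phi'(x_j)$ are positive and nonincreasing. Summation by parts gives
\[
\sum_{j\leq k}\bigl(\Phi(x_j)-\Phi(y_j)\bigr)\geq\sum_{j\leq k}\Phi'(x_j)(x_j-y_j)\geq0 .
\]
Finally, $\Phi(y_j)\geq\int_{j-1}^j(\lamP_t)^{p'}/p'\,\dr t$ by Jensen's inequality.
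\end{proof}

Theorem~\ref{thm:main} can also be read as a statement about the normalised Riesz mean of order one,
\[
\mathcal R(\Lambda)=\frac{1+d/2}{L_d|\Om|\Lambda^{1+d/2}}\sum_j(\Lambda-\lambda_j)_+ .
\]
Inequality \eqref{eq:BLY} is equivalent to $\mathcal R\leq1$. We find that any excess of $\mathcal R$ over $1$ is bounded by the average deficit at lower energies.

\begin{corollary}\label{cor:riesz}
In the setting of Theorem~\ref{thm:main},
\[
\mathcal R(\Lambda)-1\leq\frac{d}{2\Lambda}\int_0^\Lambda\bigl(1-\mathcal R(t)\bigr)\,\dr t,\qquad\Lambda>0.
\]
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:riesz}]
By Taylor's formula,
\[
\left(\lambda^{-\sigma}-\Lambda^{-\sigma}\right)_+
=\sigma\Lambda^{-\sigma-1}(\Lambda-\lambda)_+
+\sigma(\sigma+1)\int_0^\Lambda t^{-\sigma-2}(t-\lambda)_+\,\dr t .
\]
Hence \eqref{eq:trace} is the inequality $\Lambda\mathcal R(\Lambda)+(\sigma+1)\int_0^\Lambda\mathcal R(t)\,\dr t\leq(\sigma+2)\Lambda$, and $\sigma+1=d/2$.
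\end{proof}

Theorem~\ref{thm:main} falls short of \eqref{eq:BLY} itself. Whether that inequality holds for every magnetic field in dimensions $d\geq3$ remains open.

\begin{remark}\label{rem:scope}
Removing a relatively closed null set from $\Om$ does not change $|\Om|$. Theorem~\ref{thm:main} therefore covers Aharonov--Bohm potentials with any fluxes along lines, knots or other null sets, together with an arbitrary background field. The proof also applies on $L^2(\Om;\C^q)$ when the $\cA_r$ take values in Hermitian $q\times q$ matrices, with $|\Om|$ replaced by $q|\Om|$.
\end{remark}

We deduce Theorem~\ref{thm:main} from a finite-dimensional statement. For Hermitian $N\times N$ matrices $T_1,\dots,T_d$, which need not commute, define
\begin{equation}\label{eq:pencil}
M(\xi)=\sum_{r=1}^d(\xi_r-T_r)^2,\qquad\xi\in\R^d.
\end{equation}
Here and below, scalars stand for multiples of the identity, and $0^{-\sigma}=\infty$.

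\begin{theorem}\label{thm:matrix}
For all Hermitian $N\times N$ matrices $T_1,\dots,T_d$ and all $\Lambda>0$,
\begin{equation}\label{eq:matrix}
\int_{\R^d}\Tr\left(M(\xi)^{-\sigma}-\Lambda^{-\sigma}\right)_+\dr\xi
\leq N\int_{\R^d}\left(|\xi|^{-2\sigma}-\Lambda^{-\sigma}\right)_+\dr\xi
=N\sigma\omega_d\Lambda .
\end{equation}
\end{theorem}

If the $T_r$ commute, equality holds, and $\Tr M(\xi)^{-\sigma}$ is the Newtonian potential of $N$ unit charges placed at their joint eigenvalues. This is the source of the exponent $\sigma$. The key step of the proof is that Kelvin's reflection of charges in a sphere still makes sense for noncommuting matrices, and still produces a superharmonic potential.

Section~\ref{sec:newton} constructs this reflection and proves Theorem~\ref{thm:matrix}. Section~\ref{sec:transfer} passes from matrices to magnetic Laplacians and proves Theorem~\ref{thm:main}. In Section~\ref{sec:further} we show that this passage can be reversed (Theorem~\ref{thm:converse}). We also show that for self-dual fields in $\R^4$ the largest exponent in \eqref{eq:power} is exactly $2$ (Theorem~\ref{thm:selfdual}).

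\section{The reflection proof of the matrix inequality}\label{sec:newton}

Put $g(t)=t^{-\sigma}$. This function solves
\begin{equation}\label{eq:ode}
2d\,g'(t)+4t\,g''(t)=0,\qquad t>0,
\end{equation}
and $g''$ is positive and convex. The following lemma uses convexity in the same way as the commutator arguments of Harrell and Stubbe \cite{HS}.

\begin{lemma}\label{lem:laplace}
Let $K(\eta)$ be a smooth family of positive definite matrices on an open subset of $\R^d$. Then
\[
\Delta\Tr g(K)\leq\Tr\left(g'(K)\,\Delta K+g''(K)\sum_{r=1}^d(\partial_rK)^2\right).
\]
\end{lemma}

\begin{proof}
We have $\partial_r\Tr g(K)=\Tr\bigl(g'(K)\,\partial_rK\bigr)$. Fix a point, and take an orthonormal eigenbasis of $K$ at that point, with eigenvalues $\mu_i$. The Daleckii--Krein formula \cite[Theorem~V.3.3]{Bhatia} gives
\[
\bigl(\partial_r[g'(K)]\bigr)_{ij}=(\partial_rK)_{ij}\int_0^1g''\bigl((1-t)\mu_i+t\mu_j\bigr)\,\dr t .
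\]
By convexity, the integral is at most $\frac12\bigl(g''(\mu_i)+g''(\mu_j)\bigr)$. As $\partial_rK$ is Hermitian,
\[
\Tr\bigl(\partial_r[g'(K)]\,\partial_rK\bigr)
\leq\sum_{i,j}g''(\mu_i)\,|(\partial_rK)_{ij}|^2
=\Tr\bigl(g''(K)(\partial_rK)^2\bigr).
\]
Add $\Tr\bigl(g'(K)\,\partial_r^2K\bigr)$ and sum over $r$.
\end{proof}

Let $\dr\theta$ be the uniform probability measure on the unit sphere $\mathbb S^{d-1}$, and write
\[
(\cS\psi)(\xi)=\int_{\mathbb S^{d-1}}\psi(\xi+\theta)\,\dr\theta .
\]
For $\psi_0(\xi)=|\xi|^{-2\sigma}=|\xi|^{2-d}$, Newton's theorem states that
\begin{equation}\label{eq:newtonclassical}
(\cS\psi_0)(\xi)=\max\{|\xi|^2,1\}^{-\sigma}.
\end{equation}
For matrices this identity persists as an inequality.

\begin{lemma}[Newton's theorem for matrices]\label{lem:newton}
Let $\varepsilon>0$, $M_\varepsilon(\xi)=M(\xi)+\varepsilon$ and $\psi(\xi)=\Tr M_\varepsilon(\xi)^{-\sigma}$. Then
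\begin{equation}\label{eq:newton}
(\cS\psi)(\xi)\leq\Tr\bigl(\max\{M_\varepsilon(\xi),1\}\bigr)^{-\sigma},\qquad\xi\in\R^d,
\end{equation}
where the maximum is defined by the functional calculus.
\end{lemma}

\begin{proof}
Replacing $T_r$ by $T_r-\xi_r$, we may take $\xi=0$. Put
\[
S=M_\varepsilon(0)=\sum_rT_r^2+\varepsilon,\qquad
U=\min\{S,1\},\qquad V=\max\{S,1\}.
\]
Then
\begin{equation}\label{eq:UV}
U=1-(1-S)_+,\qquad V=S+(1-S)_+,\qquad UV=VU=S .
\end{equation}
With $\eta\cdot T=\sum_r\eta_rT_r$ we have $M_\varepsilon(\eta)=|\eta|^2-2\,\eta\cdot T+S$. Define the \emph{reflected family}
\begin{equation}\label{eq:reflected}
K(\eta)=|\eta|^2U-2\,\eta\cdot T+V
=M_\varepsilon(\eta)+(1-|\eta|^2)(1-S)_+ .
\end{equation}
For $N=1$ and $\varepsilon=0$, passing from $M^{-\sigma}$ to $K^{-\sigma}$ replaces a charge inside the unit ball by its Kelvin image and leaves a charge outside unchanged.

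The second expression in \eqref{eq:reflected} shows that $K\geq\varepsilon$ on the closed unit ball and that $K=M_\varepsilon$ on the unit sphere. The first one gives
\[
\partial_rK=2(\eta_rU-T_r),\qquad\Delta K=2d\,U .
\]
Using $\sum_rT_r^2=S-\varepsilon$ and the last identity in \eqref{eq:UV}, we compute
\begin{equation}\label{eq:key}
\begin{split}
\sum_r(\partial_rK)^2
&=4\Bigl(|\eta|^2U^2-U(\eta\cdot T)-(\eta\cdot T)U+S-\varepsilon\Bigr)\\
&=2(UK+KU)-4\varepsilon .
\end{split}
\end{equation}
This computation does not require $U$ to commute with the $T_r$.

Insert \eqref{eq:key} into Lemma~\ref{lem:laplace}. By the cyclicity of the trace and \eqref{eq:ode}, in the unit ball
\[
\Delta\Tr g(K)
\leq\Tr\Bigl(U\bigl(2d\,g'(K)+4Kg''(K)\bigr)\Bigr)-4\varepsilon\Tr g''(K)
=-4\varepsilon\Tr g''(K)\leq0 .
\]
Thus $\Tr g(K)$ is superharmonic in the ball and continuous on its closure. The mean value inequality yields
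\[
(\cS\psi)(0)=\int_{\mathbb S^{d-1}}\Tr g(K(\theta))\,\dr\theta\leq\Tr g(K(0))=\Tr V^{-\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Rescaling $\xi$ and the $T_r$ reduces the claim to $\Lambda=1$. Fix $\varepsilon>0$ and let $\psi$ be as in Lemma~\ref{lem:newton}. Since $t^{-\sigma}-\max\{t,1\}^{-\sigma}=(t^{-\sigma}-1)_+$, formulas \eqref{eq:newton} and \eqref{eq:newtonclassical} give
\[
\Tr\left(M_\varepsilon^{-\sigma}-1\right)_+\leq\psi-\cS\psi,
\qquad
(\psi_0-1)_+=\psi_0-\cS\psi_0 .
\]
Hence, in terms of the locally integrable function $e=\psi-N\psi_0$,
\begin{equation}\label{eq:pointwise}
\Tr\left(M_\varepsilon^{-\sigma}-1\right)_+\leq N(\psi_0-1)_++(e-\cS e).
\end{equation}

We claim that the integral of $e-\cS e$ over the ball $B_R=\{|\xi|<R\}$ tends to zero as $R\to\infty$. With $S=M_\varepsilon(0)$ we have
\[
\psi(\xi)=|\xi|^{2-d}\,\Psi\left(\frac{\xi}{|\xi|^2}\right),
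\qquad
\Psi(\eta)=\Tr\left(1-2\,\eta\cdot T+|\eta|^2S\right)^{-\sigma}.
\]
The function $\Psi$ is smooth near the origin and $\Psi(0)=N$. Therefore $\nabla e(\xi)=O(|\xi|^{-d})$ at infinity, and so
\[
h_\theta(\xi):=e(\xi)-e(\xi-\theta)=O(|\xi|^{-d})
\]
uniformly in $\theta\in\mathbb S^{d-1}$. Since $h_\theta(\xi)-h_\theta(\xi+\theta)=2e(\xi)-e(\xi-\theta)-e(\xi+\theta)$,
\[
\int_{B_R}(e-\cS e)\,\dr\xi
=\frac12\int_{\mathbb S^{d-1}}\left(\int_{B_R}h_\theta\,\dr\xi-\int_{B_R+\theta}h_\theta\,\dr\xi\right)\dr\theta .
\]
The two balls differ only within the shell $R-1\leq|\xi|\leq R+1$, which has volume $O(R^{d-1})$. The right-hand side is thus $O(1/R)$, as claimed.

Integrate \eqref{eq:pointwise} over $B_R$ and let $R\to\infty$. This gives
\[
\int_{\R^d}\Tr\left(M_\varepsilon(\xi)^{-\sigma}-1\right)_+\dr\xi
\leq N\int_{B_1}\left(|\xi|^{2-d}-1\right)\dr\xi
=N\left(\frac d2-1\right)\omega_d .
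\]
Monotone convergence as $\varepsilon\downarrow0$ completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:transfer}

The next lemma turns any inequality of the form \eqref{eq:matrix} into a spectral bound. The idea of replacing a gauge field by large constant matrices is familiar in physics from the work of Eguchi and Kawai \cite{EK}. Here the matrices are compressions of the operators $P_r$, and the volume of $\Om$ enters through their size. We allow matrix potentials, as in Remark~\ref{rem:scope}.

\begin{lemma}\label{lem:transfer}
Let $f:[0,\infty)\to[0,\infty]$ be continuous and nonincreasing, and finite on $(0,\infty)$. Suppose that there is a constant $C$ such that
\begin{equation}\label{eq:hypothesis}
\int_{\R^d}\Tr f(M(\xi))\,\dr\xi\leq CN
\end{equation}
for all $N$ and all Hermitian $N\times N$ matrices $T_1,\dots,T_d$. Let $\Om$ have finite volume, and let the $\cA_r\in L^2_{\mathrm{loc}}(\Om)$ take values in Hermitian $q\times q$ matrices. Then the min--max values of \eqref{eq:form} on $C_c^\infty(\Om;\C^q)$ satisfy
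\begin{equation}\label{eq:conclusion}
\sum_jf(\lambda_j)\leq\frac{Cq|\Om|}{(2\pi)^d}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $k\geq1$ and $\varepsilon,\delta>0$. For each $j\leq k$ choose a $j$-dimensional space $F_j\subset C_c^\infty(\Om;\C^q)$ on which $\mathfrak h[u]\leq(\lambda_j+\varepsilon)\|u\|^2$. The space $F=F_1+\dots+F_k$ is finite-dimensional and consists of bounded functions supported in one compact set $\Sigma\subset\Om$. Approximating $\cA$ in $L^2(\Sigma)$, we may replace it by a Hermitian potential in $C_c^\infty(\R^d)$ for which
\begin{equation}\label{eq:trial}
\mathfrak h[u]\leq(\lambda_j+2\varepsilon)\|u\|^2,\qquad u\in F_j,\quad j\leq k.
\end{equation}
The numbers $\lambda_j$ keep their original meaning. The operators $P_r$ and the form $\mathfrak h$ now refer to the new potential and are defined on $H^1(\R^d;\C^q)$.

Take a cubic grid of mesh $\ell$ so fine that all closed cubes meeting $\Sigma$ lie in $\Om$. If there are $n$ such cubes, then $n\ell^d\leq|\Om|$. Let $Q_1,\dots,Q_n$ be the concentric open cubes of side $L=(1+\delta)\ell$. Choose $\chi_m,\widetilde\chi_m\in C_c^\infty(Q_m)$ with $\sum_m\chi_m=1$ on $\Sigma$ and $\widetilde\chi_m=1$ on $\supp\chi_m$. Put $\Gamma=(2\pi/L)\Z^d$ and, for $R>0$,
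\[
E_R=\operatorname{span}\left\{\widetilde\chi_m\er^{\ir\kappa\cdot x}v:\ 1\leq m\leq n,\ \kappa\in\Gamma,\ |\kappa|\leq(1+\delta)R,\ v\in\C^q\right\}.
\]
Counting lattice points, we find
\begin{equation}\label{eq:dimension}
\limsup_{R\to\infty}\frac{\dim E_R}{\omega_dR^d}
\leq qn\left(\frac{(1+\delta)L}{2\pi}\right)^d
\leq(1+\delta)^{2d}\frac{q|\Om|}{(2\pi)^d}.
\end{equation}

Let $\Pi$ be the $L^2$-orthogonal projection onto $E_R$. The operators $T_r=\Pi P_r|_{E_R}$ are Hermitian, and we form $M(\xi)$ from them. Since $P_r(\er^{-\ir\xi\cdot x}w)=\er^{-\ir\xi\cdot x}(P_r-\xi_r)w$,
\begin{equation}\label{eq:compression}
\langle M(\xi)w,w\rangle=\sum_r\|\Pi(P_r-\xi_r)w\|^2\leq\mathfrak h\bigl[\er^{-\ir\xi\cdot x}w\bigr],\qquad w\in E_R .
\end{equation}

We now show that $E_R$ almost contains $\er^{\ir\xi\cdot x}F$ for every $|\xi|\leq R$. For $u\in F$ put
\[
c_m(\eta)=L^{-d}\int\chi_mu\,\er^{-\ir\eta\cdot x}\,\dr x,
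\qquad
J_\xi u=\sum_m\widetilde\chi_m\sum_{\substack{\kappa\in\Gamma\\|\kappa|\leq(1+\delta)R}}c_m(\kappa-\xi)\,\er^{\ir\kappa\cdot x}.
\]
This defines a linear map $J_\xi:F\to E_R$. Without the restriction on $|\kappa|$, the inner sum would be the Fourier series of $\chi_mu\,\er^{\ir\xi\cdot x}$ on $Q_m$. Hence
\[
u-\er^{-\ir\xi\cdot x}J_\xi u
=\sum_m\widetilde\chi_m\sum_{\substack{\kappa\in\Gamma\\|\kappa|>(1+\delta)R}}c_m(\kappa-\xi)\,\er^{\ir(\kappa-\xi)\cdot x}.
\]
For $|\xi|\leq R$, every term here has $|\kappa-\xi|>\delta R$, and the $c_m$ are Schwartz functions. The difference therefore tends to zero in $H^1$ as $R\to\infty$, uniformly in $|\xi|\leq R$ and in unit vectors $u\in F$.

For large $R$ and all $|\xi|\leq R$, it follows that $J_\xi$ is injective and, by \eqref{eq:trial} and \eqref{eq:compression}, that
\[
\langle M(\xi)w,w\rangle\leq(\lambda_j+3\varepsilon)\|w\|^2,\qquad w\in J_\xi F_j,\quad j\leq k.
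\]
So the $j$th eigenvalue of $M(\xi)$ is at most $\lambda_j+3\varepsilon$. As $f$ is nonnegative and nonincreasing, \eqref{eq:hypothesis} gives
\[
\omega_dR^d\sum_{j=1}^kf(\lambda_j+3\varepsilon)\leq\int_{B_R}\Tr f(M(\xi))\,\dr\xi\leq C\dim E_R .
\]
Let $R\to\infty$ using \eqref{eq:dimension}, then $\varepsilon,\delta\to0$, and finally $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:matrix} supplies \eqref{eq:hypothesis} with $f(t)=(t^{-\sigma}-\Lambda^{-\sigma})_+$ and $C=\sigma\omega_d\Lambda$. Lemma~\ref{lem:transfer} with $q=1$ then gives \eqref{eq:trace}. Consequently,
\[
\sum_{j=1}^k\lambda_j^{-\sigma}\leq k\Lambda^{-\sigma}+\sigma L_d|\Om|\Lambda .
\]
For $\Lambda=\lamP_k$ we have $L_d|\Om|\Lambda^{\sigma+1}=k$, so the right-hand side equals $(1+\sigma)k\Lambda^{-\sigma}$. This is \eqref{eq:main}. It shows in particular that the min--max values are positive and tend to infinity, so that they are indeed the eigenvalues of $H_\cA$.

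When $\cA=0$ and $\Om$ is a cube, Weyl's law $\lambda_k\sim\lamP_k$ shows that the ratio of the two sides of \eqref{eq:main} tends to $1$. Hence neither the constant in \eqref{eq:main} nor, by the deduction just given, the constant in \eqref{eq:trace} can be lowered.
\end{proof}

\section{Further extensions}\label{sec:further}

We first show that the reduction to matrices loses nothing when matrix potentials are allowed.

\begin{theorem}\label{thm:converse}
Let $f$ be as in Lemma~\ref{lem:transfer}. If \eqref{eq:conclusion} holds for all cubes and all constant Hermitian potentials of all sizes $q$, then \eqref{eq:hypothesis} holds.

In particular, the Berezin--Li--Yau inequality holds for all open sets of finite volume in $\R^d$ and all Hermitian matrix potentials if and only if, for all $N$ and all Hermitian $N\times N$ matrices $T_r$,
\begin{equation}\label{eq:open}
\int_{\R^d}\Tr\Bigl(1-\sum_{r=1}^d(\xi_r-T_r)^2\Bigr)_+\dr\xi\leq\frac{2\omega_d}{d+2}\,N .
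\end{equation}
\end{theorem}

\begin{proof}
Take $q=N$ and $\cA_r=T_r$. With periodic boundary conditions on a cube of side $L$, the eigenvalues of $\sum_rP_r^2$ are those of the matrices $M(\xi)$, $\xi\in(2\pi/L)\Z^d$.

Fix $\varepsilon,\delta>0$ and put $\Om=(0,(1+\delta)L)^d$. By dilating a fixed cut-off, for large $L$ we obtain a real $\zeta\in C_c^\infty(\Om)$ with
\[
\sum_{m\in\Z^d}\zeta(x+Lm)^2=1,\qquad\sum_{m\in\Z^d}|\nabla\zeta(x+Lm)|^2\leq\varepsilon .
\]
The map $u\mapsto\zeta u$ is an $L^2$-isometry from periodic functions to functions on $\Om$, and
\[
\sum_r|P_r(\zeta u)|^2=\zeta^2\sum_r|P_ru|^2+|\nabla\zeta|^2|u|^2+\tfrac12\nabla(\zeta^2)\cdot\nabla|u|^2 .
\]
The last term integrates to zero, as one sees by summing over periods. Each Dirichlet eigenvalue on $\Om$ thus exceeds the corresponding periodic eigenvalue by at most $\varepsilon$, and \eqref{eq:conclusion} yields
\[
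\left(\frac{2\pi}{L}\right)^d\sum_{\xi\in(2\pi/L)\Z^d}\Tr f(M(\xi)+\varepsilon)\leq CN(1+\delta)^d .
\]
The left-hand side is a Riemann sum of a nonnegative continuous function. Letting $L\to\infty$ and then $\varepsilon,\delta\to0$ proves \eqref{eq:hypothesis}. For the last assertion, combine this with Lemma~\ref{lem:transfer} for $f(t)=(\Lambda-t)_+$ and rescale.
\end{proof}

We do not know whether \eqref{eq:open} is true. There is, however, a class of nonconstant fields for which we can reach the exponent $p=1$ and go past it. Let $d=4$ and $\cB_{rs}=\partial_r\cA_s-\partial_s\cA_r$, so that $[P_r,P_s]=\ir\cB_{rs}$. The field is called \emph{self-dual} if
\begin{equation}\label{eq:sd}
\cB_{12}=\cB_{34},\qquad\cB_{13}=\cB_{42},\qquad\cB_{14}=\cB_{23}.
\end{equation}

\begin{theorem}\label{thm:selfdual}
Let $\Om\subset\R^4$ be a nonempty open set of finite volume, and let $\cA\in C^\infty(\Om;\R^4)$ have a self-dual field.
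\begin{enumerate}
\item[(i)] Inequality \eqref{eq:power} holds with $p=2$, that is,
\[
\sum_{j=1}^k\lambda_j^2\geq\frac{16\pi^2}{|\Om|}\,k^2,\qquad k\geq1.
\]
Consequently, \eqref{eq:BLY} holds and $\lambda_k\geq\lamP_k/\sqrt2$.
\item[(ii)] In this class, neither the exponent $2$ nor the coefficient $1/\sqrt2$ can be increased.
\end{enumerate}
\end{theorem}

\begin{proof}
We adapt the sum rule argument of \cite{Sp} and \cite[Section~3]{LPS}. Self-duality replaces the vanishing of the field, and Theorem~\ref{thm:main} brings in the volume. The eigenvalues on an exhaustion of $\Om$ by relatively compact open sets decrease to those on $\Om$. We may therefore assume that $\Om$ is bounded and that $\cA$ is smooth near $\overline\Om$.

For $w_1,\dots,w_4\in C_c^\infty(\Om)$ put $v_0=\sum_rP_rw_r$ and
\begin{align*}
v_1&=P_1w_2-P_2w_1+P_3w_4-P_4w_3,\\
v_2&=P_1w_3-P_3w_1+P_4w_2-P_2w_4,\\
v_3&=P_1w_4-P_4w_1+P_2w_3-P_3w_2.
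\end{align*}
In $\sum_a\|v_a\|^2$, the terms that pair $w_1$ with $w_2$ add up to
\[
2\operatorname{Re}\bigl\langle([P_3,P_4]-[P_1,P_2])w_1,w_2\bigr\rangle=0 .
\]
The pair $(w_3,w_4)$ drops out in the same way. The pairs $(w_1,w_3)$ and $(w_2,w_4)$ drop out by the second equation in \eqref{eq:sd}, and the remaining two by the third. Thus $\sum_a\|v_a\|^2=\sum_r\mathfrak h[w_r]$, and by density
\begin{equation}\label{eq:div}
\Bigl\|\sum_rP_rw_r\Bigr\|^2\leq\sum_r\mathfrak h[w_r],\qquad w_r\in H_0^1(\Om).
\end{equation}

Let $(u_i)$ be an orthonormal basis of eigenfunctions and $q_i=\sum_r\langle H_\cA^{-1}P_ru_i,P_ru_i\rangle$. For $w_r=H_\cA^{-1}P_ru_i$, both $\langle\sum_rP_rw_r,u_i\rangle$ and $\sum_r\mathfrak h[w_r]$ equal $q_i$. So \eqref{eq:div} gives $q_i^2\leq q_i$, that is, $q_i\leq1$.

Next, set $c_{ij}=(\lambda_j-\lambda_i)\sum_r|\langle x_ru_i,u_j\rangle|^2=-c_{ji}$. We have
\[
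(H_\cA-\lambda_i)x_ru_i=-2\ir P_ru_i,
\qquad
\operatorname{Re}\langle-2\ir P_ru_i,x_ru_i\rangle=-\int_\Om x_r\,\partial_r|u_i|^2\,\dr x=1 .
\]
Expanding in the eigenbasis gives the standard sum rules (see \cite{LP})
\begin{equation}\label{eq:rules}
\sum_jc_{ij}=4,\qquad\sum_j\lambda_jc_{ij}=8\lambda_i,
\qquad
a_i:=\sum_j\frac{c_{ij}}{\lambda_i\lambda_j}=\frac{4(1-q_i)}{\lambda_i^2}\geq0 .
\end{equation}
For $\Lambda>0$ it follows that
\[
\sum_i(\Lambda-\lambda_i)_+\left(\frac4{\lambda_i}-\Lambda a_i\right)
=\sum_{i,j}(\Lambda-\lambda_i)_+(\lambda_j-\Lambda)\frac{c_{ij}}{\lambda_i\lambda_j}\geq0 .
\]
Indeed, the part of the double sum with $\lambda_i,\lambda_j<\Lambda$ is antisymmetric, and every other term is nonnegative. Now \eqref{eq:trace}, with $\sigma=1$ and $L_4=1/(32\pi^2)$, gives
\[
\sum_i\left(1-\frac{\lambda_i}{\Lambda}\right)_+a_i
\leq\frac4\Lambda\sum_i\left(\frac1{\lambda_i}-\frac1\Lambda\right)_+
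\leq\frac{|\Om|}{8\pi^2}.
\]
Letting $\Lambda\to\infty$, we obtain $\sum_ia_i\leq|\Om|/(8\pi^2)$.

Multiply the second identity in \eqref{eq:rules} by $\lambda_i$, and sum all three over $i\leq k$. By antisymmetry only the pairs $i\leq k<j$ remain, and for these $c_{ij}\geq0$. The Cauchy--Schwarz inequality gives
\[
(4k)^2=\Bigl(\sum_{i\leq k<j}c_{ij}\Bigr)^2
\leq\Bigl(\sum_{i\leq k<j}\lambda_i\lambda_jc_{ij}\Bigr)\Bigl(\sum_{i\leq k<j}\frac{c_{ij}}{\lambda_i\lambda_j}\Bigr)
\leq\Bigl(8\sum_{i\leq k}\lambda_i^2\Bigr)\frac{|\Om|}{8\pi^2}.
\]
This is the inequality in (i). It implies \eqref{eq:BLY} by the proof of Corollary~\ref{cor:power}. Since $(\lamP_k)^2=32\pi^2k/|\Om|$, it also implies $\lambda_k\geq\lamP_k/\sqrt2$.

For (ii), take the constant field $\cB_{12}=\cB_{34}=1$, with the other independent components zero. On a torus of side $L$ with $L^2/(2\pi)\in\Z$, the lowest Landau level is $2$ and has multiplicity $k=L^4/(4\pi^2)$. The cut-off argument in the proof of Theorem~\ref{thm:converse} uses only the periodicity of $|u|$ and $|P_ru|$. For large $L$ it therefore gives $\lambda_k\leq2+\varepsilon$ on the cube of side $(1+\delta)L$, where $\lamP_k=2\sqrt2\,(1+\delta)^{-2}$. Hence $\lambda_k/\lamP_k$ comes arbitrarily close to $1/\sqrt2$. For $p>2$ the constant $(2/(2+p))^{1/p}$ in \eqref{eq:power} exceeds $1/\sqrt2$, so \eqref{eq:power} fails in these examples.
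\end{proof}

\end{document}
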